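\documentclass[11pt,leqno]{amsproc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator*{\avg}{avg}

\title{Norm attaining compact operators on subspaces of $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mart\'{\i}n asked whether every compact operator on a closed subspace of $c_0$ with the metric approximation
property is a limit of norm attaining compact operators. We show that the answer is positive for real scalars
and negative for complex scalars. In fact, on every closed subspace of the real space $c_0$, each finite-rank
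operator is a limit of norm attaining finite-rank operators. In the complex case this already fails for
hyperplanes, and we determine exactly for which ones.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Bishop and Phelps \cite{BP}, every bounded linear functional on a Banach space is a limit of
functionals that attain their norm. Bollob\'as \cite{Bol} added that the point of attainment can be found near
any point where the given functional almost attains its norm. Lindenstrauss \cite{Lin} showed that the theorem
does not extend to all operators, and Bourgain \cite{Bou} proved that it does extend when the domain has the
Radon-Nikod\'ym property. For compact operators more domains are allowed. Diestel and Uhl \cite{DU} obtained a
positive result for $L_1(\mu)$, and Johnson and Wolfe \cite{JW} for $C(K)$. The first compact operator that is
not a limit of norm attaining operators was found by Mart\'{\i}n \cite{Ma1}. Its domain is a subspace of $c_0$.

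For a Banach space $X$ we denote by $B_X$, $S_X$ and $X^*$ its closed unit ball, its unit sphere and its dual.
The space of bounded linear operators from $X$ into $Y$ is $L(X,Y)$. Following \cite{Ma2}, we say that $X$ has
{\it property $A^k$} if, for every Banach space $Y$, every compact operator from $X$ into $Y$ is a norm limit of
norm attaining compact operators.

Let us describe what is known when $X$ is a closed subspace of $c_0$. If $X$ has property $A^k$, then $X^*$ has
the approximation property \cite[Proposition 3]{Ma1}. In the other direction, $X$ has property $A^k$ if it has a
monotone Schauder basis \cite[Corollary 12]{Ma1}. Kadets, L\'opez, Mart\'{\i}n and Werner \cite{KLMW} proved that
finite-rank operators on a real Banach space are limits of norm attaining ones whenever the norm attaining
functionals contain a dense linear subspace. This covers the proximinal subspaces of finite codimension of
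$c_0$. The following problem is \cite[Question 13]{Ma1}, in the corrected form given in
\cite[Section 3]{Ma2}.

\vskip2mm
{\it Does every closed subspace of $c_0$ with the metric approximation property have property $A^k$?}
\vskip2mm

In this paper we solve the problem for both scalar fields. If $X$ is any closed subspace of the real space
$c_0$, then every finite-rank operator on $X$ is a limit of norm attaining finite-rank operators (Theorem
\ref{real}). Hence $X$ has property $A^k$ if and only if $X^*$ has the approximation property, and the answer is
positive. In the complex case the answer is negative. The hyperplane of $c_0$ defined by $f\in\ell_1$ always has
the metric approximation property, but it has property $A^k$ if and only if $f$ is finitely supported or
$\|f\|_1\le 2\|f\|_\infty$ (Theorem \ref{complex}). On each of the remaining hyperplanes there is an operator
into a two-dimensional space that is not a limit of norm attaining operators.

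The positive results quoted above for subspaces of $c_0$ use norm-one projections or linear subspaces of norm
attaining functionals. Our proof in the real case uses neither. Its main tool is a result of
Bishop-Phelps-Bollob\'as type for a finite-dimensional family of functionals, which we obtain by solving a
Poisson equation with values in the dual space. The proof in the complex case is independent of it. It rests on
the second order condition that appears when the coordinates of modulus one of a norming vector are rotated.

\section{The results}

Until Corollary \ref{cor-real} all spaces are {\bf real}. We write $y\cdot z$ and $|y|$ for the inner product
and the Euclidean norm of $\R^d$, and $\avg_{B(p,r)}w$ for the mean value of a function $w$ on the ball
$B(p,r)\subset\R^d$. If $g\in L(X,\R^d)$ and $y\in\R^d$, then $y\cdot g\in X^*$ is the functional
$h\mapsto y\cdot g(h)$.

We begin with a form of the classical gradient estimate for nonnegative functions. Estimates of this kind go
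back to Harnack and to Glaeser \cite{Gla}, and they are standard in the theory of the obstacle problem
\cite{Caf}.

\begin{lemma}
\label{gradient}
Let $p,z\in\R^d$, $z\ne0$, and let $w\ge 0$ be of class $C^2$ in a neighbourhood of the closed ball with centre
$p$ and radius $d|z|$. If $\avg_{B(p,r)}|\Delta w|\le a$ for $0<r\le d|z|$, then
$$
w(p)+\nabla w(p)\cdot z\ge -2da|z|^2 .
$$
\end{lemma}

\begin{proof}
We may take $p=0$. Let $\sigma$ be the normalized measure on the unit sphere, and put
$m(r)=\int w(r\xi)\,d\sigma(\xi)$ and $q(r)=\int w(r\xi)\,\xi\,d\sigma(\xi)$. Green's identities give
$$
m'(r)=\frac rd\avg_{B(0,r)}\Delta w,\qquad rq'(r)-q(r)=\frac rd\avg_{y\in B(0,r)}y\,\Delta w(y).
$$
So $|m'(r)|\le ar/d$ and $|(q(r)/r)'|\le a/d$. As $r\to0$ we have $m(r)\to w(0)$ and $q(r)/r\to\nabla w(0)/d$.
Therefore
$$
|m(r)-w(0)|\le \frac{ar^2}{2d},\qquad \Bigl|\frac dr\,q(r)-\nabla w(0)\Bigr|\le ar .
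$$
For $r=d|z|$ it follows that
\begin{align*}
0&\le\int w(r\xi)\Bigl(1+\frac{\xi\cdot z}{|z|}\Bigr)d\sigma(\xi)=m(r)+\frac dr\,q(r)\cdot z\\
&\le w(0)+\nabla w(0)\cdot z+\tfrac32\,da|z|^2 .\qedhere
\end{align*}
\end{proof}

It is essential in the next result that $\eta$ depends neither on the space nor on the norms of $f$ and $g$.

\begin{proposition}
\label{BPB}
For every $d\in\N$ and $0<\theta\le 1/4$ there is $\eta=\eta(d,\theta)\in(0,\theta]$ with the following
property. Let $V$ be a finite-dimensional normed space, and assume that $f\in V^*$, $g\in L(V,\R^d)$,
$x_0\in B_V$ and $s>0$ satisfy
\begin{equation}
\label{hyp}
(f+y\cdot g)(h-x_0)\le\eta s^2\qquad (h\in B_V,\ |y|\le s).
\end{equation}
Then there are $x_1\in B_V$ with $\|x_1-x_0\|\le\theta$, $p\in\R^d$, $f_1\in V^*$ and $g_1\in L(V,\R^d)$ such that
\begin{equation}
\label{close}
|p|\le\theta s,\qquad \|f_1-f-p\cdot g\|\le\theta s^2,\qquad \|g_1-g\|\le\theta s
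\end{equation}
and
\begin{equation}
\label{exact}
(f_1+z\cdot g_1)(h-x_1)\le\theta|z|^2\qquad \Bigl(h\in B_V,\ |z|\le\frac{s}{4d}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
After replacing $f$ by $f/s^2$ and $g$ by $g/s$ we may assume that $s=1$.

Let $\Omega$ be the open unit ball of $\R^d$ and $G$ its Green operator. We use the following standard facts (see
\cite[Chapters 2 and 4]{GT}). There is $c=c(d)$ such that, for $F\in C(\overline\Omega)$, the function $GF$
vanishes on $\partial\Omega$, and both its supremum norm and its Lipschitz constant are at most $c\|F\|_\infty$.
If $F$ is Lipschitz, then $GF\in C^2(\Omega)$ and $\Delta GF=F$. By evaluating at points of $B_V$, the same facts
hold, with the same constant, for functions with values in $V^*$. Put
$$
a=\frac{\theta}{\max\{c,6d\}} .
$$
The number $\eta\le\theta$ will be chosen below.

Fix $0<\alpha\le\eta$. Let $N$ be the convolution of the norm of $V^*$ with a smooth even probability density
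supported in $\alpha B_{V^*}$. Then $N$ is smooth, convex and $1$-Lipschitz. For $\ell\in V^*$ its derivative
$N'(\ell)$ is an element of $B_V$, and
\begin{equation}
\label{N}
\|\ell\|\le N(\ell)\le\|\ell\|+\alpha,\qquad \ell(N'(\ell))\ge N(\ell)-N(0)\ge N(\ell)-\alpha .
\end{equation}
The same construction on $V$ gives a smooth map $J:V\to B_{V^*}$ with $J(h)(h)\ge\|h\|-\alpha$ for all $h\in V$.

To a continuous function $\Psi:\overline\Omega\to V^*$ we associate
$$
\Phi(y)=f+y\cdot g+\Psi(y),\qquad x(y)=N'(\Phi(y))\in B_V .
$$
The map $\Psi\mapsto a\,G[J(x(\cdot)-x_0)]$ is continuous on $C(\overline\Omega,V^*)$. Its values lie in the
compact convex set of functions whose norm and Lipschitz constant are at most $ca$. By Schauder's theorem it has
a fixed point $\Psi$, which we now fix. Since $\Psi$ is Lipschitz, so is $J(x(\cdot)-x_0)$. Hence $\Psi$ is of
class $C^2$ in $\Omega$, it vanishes on $\partial\Omega$, and
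\begin{equation}
\label{pde}
\Delta\Phi(y)=\Delta\Psi(y)=aJ(x(y)-x_0)\qquad(y\in\Omega).
\end{equation}

For $h\in B_V$ consider the function
$$
w_h(y)=N(\Phi(y))-\Phi(y)(h),
$$
which is nonnegative by \eqref{N}. The convexity of $N$ and \eqref{pde} give
\begin{align*}
\Delta w_{x_0}(y)&=\sum_{i=1}^dN''(\Phi(y))\bigl(\partial_i\Phi(y),\partial_i\Phi(y)\bigr)
+\Delta\Phi(y)\bigl(x(y)-x_0\bigr)\\
&\ge a\|x(y)-x_0\|-a\alpha .
\end{align*}
Thus $u(y)=w_{x_0}(y)+a\alpha|y|^2/(2d)$ satisfies
\begin{equation}
\label{sub}
\Delta u(y)\ge a\|x(y)-x_0\|\ge0 .
\end{equation}
On $\partial\Omega$ we have $w_{x_0}\le\eta+\alpha$, by \eqref{hyp} and \eqref{N}. So $0\le u\le3\eta$ in
$\Omega$, by the maximum principle. Take a smooth function $\chi\ge0$ with compact support in $\Omega$ that equals
$1$ on $\frac12\Omega$. Then
$$
\int_{\frac12\Omega}\Delta u\le\int_\Omega\chi\,\Delta u=\int_\Omega u\,\Delta\chi\le3\eta\|\Delta\chi\|_1 .
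$$
We apply the Hardy-Littlewood maximal inequality to the restriction of $\Delta u$ to $\frac12\Omega$. The set
where its maximal function exceeds $a\theta$ has measure at most $3^{d+1}\eta\|\Delta\chi\|_1/(a\theta)$. We
choose $\eta$, depending only on $d$ and $\theta$, so that this is less than the volume of $\theta\Omega$. Then
there is a point $p$ with $|p|\le\theta$ and
\begin{equation}
\label{max}
\avg_{B(p,r)}\Delta u\le a\theta\qquad(0<r\le1/4).
\end{equation}

Put $x_1=x(p)$ and $f_1=\Phi(p)$, and define $g_1$ by $z\cdot g_1=\sum_iz_i\,\partial_i\Phi(p)$. The estimates
\eqref{close} hold because $ca\le\theta$. Letting $r\to0$ in \eqref{max} and using \eqref{sub}, we get
$\|x_1-x_0\|\le\theta$.

Let $h\in B_V$. Since $w_h=w_{x_0}-\Phi(\cdot)(h-x_0)$, it follows from \eqref{pde}, \eqref{sub} and \eqref{max} that
$$
\avg_{B(p,r)}|\Delta w_h|\le a\theta+a\alpha+2a\le3a\qquad(0<r\le1/4).
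$$
Moreover $w_h(p)\le f_1(x_1-h)+\alpha$ by \eqref{N}, and $\nabla w_h(p)\cdot z=(z\cdot g_1)(x_1-h)$. Lemma
\ref{gradient} now yields
$$
(f_1+z\cdot g_1)(h-x_1)\le\alpha+6da|z|^2\le\alpha+\theta|z|^2\qquad\Bigl(|z|\le\frac1{4d}\Bigr).
$$
The objects $x_1,p,f_1,g_1$ depend on $\alpha$, but they stay in compact sets. Any cluster point as $\alpha\to0$
satisfies all the requirements.
\end{proof}

The control of $\|x_1-x_0\|$ allows us to pass from finite-dimensional spaces to subspaces of $c_0$.

\begin{lemma}
\label{transfer}
Let $X$ be a closed subspace of $c_0$, $d\in\N$, $0<\theta\le1/4$ and $\eta=\frac12\eta(d,\theta/2)$. Assume that
$f\in X^*$, $g\in L(X,\R^d)$, $x_0\in B_X$ and $s>0$ satisfy \eqref{hyp} with $V=X$. Then there are $x_1\in B_X$,
$p\in\R^d$, $f_1\in X^*$ and $g_1\in L(X,\R^d)$ that satisfy \eqref{close} and \eqref{exact} with $V=X$.
\end{lemma}

\begin{proof}
The coordinate functionals span a dense subspace of $X^*$. So there are $n\in\N$, and $f'\in X^*$ and
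$g'\in L(X,\R^d)$ depending only on the first $n$ coordinates, such that
$$
\|f'-f\|+s\|g'-g\|\le\frac{\eta s^2}2\qquad\text{and}\qquad|x_0(k)|\le\frac12\quad(k>n).
$$
Then $f'$ and $g'$ satisfy \eqref{hyp} with $2\eta$ in place of $\eta$. Let $V$ be the quotient of $X$ by
$\{h\in X: h(1)=\dots=h(n)=0\}$, and let $Q:X\to V$ be the quotient map. Both $f'$ and $g'$ factor through $Q$,
and $Q(B_X)$ is dense in $B_V$. So Proposition \ref{BPB} applies on $V$, with $\theta/2$ and the point $Qx_0$. It
provides $p$, a point $v\in B_V$ with $\|v-Qx_0\|<1/2$, and two linear maps on $V$. Let $f_1$ and $g_1$ be their
compositions with $Q$. Then \eqref{close} holds, and \eqref{exact} holds for any $x_1\in X$ with $Qx_1=v$.

Choose such an $x_1$ with $\|x_1-x_0\|\le1/2$. For $k>n$ we have $|x_1(k)|\le1$ by the choice of $n$. For
$k\le n$ the $k$-th coordinate factors through $Q$, so $|x_1(k)|\le\|v\|\le1$. Hence $x_1\in B_X$.
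\end{proof}

The next lemma produces hypothesis \eqref{hyp}, with an arbitrarily small $\eta$, from a quadratic estimate with
an arbitrary constant. It uses that the absolute value on $\R$ is locally affine away from $0$, and this is the
step that has no complex counterpart.

\begin{lemma}
\label{flatten}
Let $X$ be a closed subspace of $c_0$, and let $\varphi\in S_{X^*}$, $g\in L(X,\R^d)$ and $C>0$ satisfy
$\|\varphi+y\cdot g\|\le1+C|y|^2$ for all $y\in\R^d$. Given $\delta,\eta>0$, there is $\psi\in X^*$ with
$\|\psi\|\le\delta$ and $\|\varphi+\psi\|=1+\|\psi\|$ such that
$$
\|\varphi+\psi+y\cdot g\|\le1+\|\psi\|+\eta s^2\qquad(|y|\le s)
$$
holds for some arbitrarily small values of $s>0$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_{2d}$ be the vectors of the usual basis of $\R^d$ multiplied by $\pm\sqrt d$. Their convex hull
contains the unit ball. For $t>0$ let $\lambda_j^t\in\ell_1$ be a norm preserving extension of
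$\varphi+ty_j\cdot g$ to $c_0$, so that $\|\lambda_j^t\|_1\le1+Cdt^2$. We let $t\to0$ along a sequence for which
each $\lambda_j^t$ converges weak$^*$ to some $\lambda_j\in\ell_1$. Then $\lambda_j$ extends $\varphi$ and
$\|\lambda_j\|_1=1$.

Fix $M\ge\max\{1,Cd/\eta\}$. Choose $n$ so large that the tails $\tau_j=\lambda_j\chi_{\{k>n\}}$ satisfy
$M\sum_j\|\tau_j\|_1\le\delta$. Put
$$
\psi_j=(M-1)\tau_j|_X,\qquad\psi=\sum_{j=1}^{2d}\psi_j .
$$
If $h_i\in B_X$ and $\varphi(h_i)\to1$, then $\tau_j(h_i)\to\|\tau_j\|_1$ for every $j$. Therefore
$\|\psi\|=(M-1)\sum_j\|\tau_j\|_1\le\delta$ and $\|\varphi+\psi\|=1+\|\psi\|$.

The sequence $\nu=M\lambda_j^t-(M-1)(\lambda_j-\tau_j)$ extends $\varphi+\psi_j+Mt\,y_j\cdot g$. For $k>n$ we have
$\nu(k)=M\lambda_j^t(k)$. If $t$ is small enough, then for all $k\le n$
$$
|\nu(k)|=M|\lambda_j^t(k)|-(M-1)|\lambda_j(k)| .
$$
Indeed, this is clear when $\lambda_j(k)=0$, and otherwise $\nu(k)$, $\lambda_j^t(k)$ and $\lambda_j(k)$
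eventually have the same sign. Hence
$$
\|\nu\|_1=M\|\lambda_j^t\|_1-(M-1)(1-\|\tau_j\|_1)\le1+(M-1)\|\tau_j\|_1+MCdt^2 .
$$
We add the functionals $\psi_i$ with $i\ne j$ and put $s=Mt$. This gives
$$
\|\varphi+\psi+sy_j\cdot g\|\le1+\|\psi\|+\frac{Cd}{M}s^2\qquad(1\le j\le2d),
$$
and the lemma follows by convexity.
\end{proof}

\begin{theorem}
\label{real}
Let $X$ be a closed subspace of the real space $c_0$, let $Y$ be a real Banach space, and let $T\in L(X,Y)$ have
finite rank. Then $T$ is a norm limit of norm attaining operators with range contained in $T(X)$.
\end{theorem}

\begin{proof}
Put $E=T(X)$. By the Bishop-Phelps theorem we may assume that $\dim E=d+1$ with $d\ge1$.

We first move $T$ to a point where the operator norm has a quadratic upper bound. Fix a Euclidean norm
$\|\cdot\|_2$ on $L(E,E)$. For $K>0$ let $A\in L(E,E)$ maximize the function $\|AT\|-K\|A-I\|_2^2$. Then
$A\to I$ as $K\to\infty$, and
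$$
\|(A+B)T\|\le\|AT\|+2K\langle A-I,B\rangle+K\|B\|_2^2\qquad(B\in L(E,E)).
$$
It is enough to approximate $AT/\|AT\|$ for large $K$. So we may assume that $\|T\|=1$ and that, for some linear
functional $\Lambda$ and some constant $C_0$,
\begin{equation}
\label{touch}
\|T+BT\|\le1+\Lambda(B)+C_0\|B\|^2\qquad(B\in L(E,E)).
\end{equation}

Choose $e\in\overline{T(B_X)}$ with $\|e\|=1$, and $e^*\in S_{E^*}$ with $e^*(e)=1$. Since
$1+e^*(Be)\le\|e+Be\|\le\|T+BT\|$, inequality \eqref{touch} forces $\Lambda(B)=e^*(Be)$. We identify $\ker e^*$
with $\R^d$ in such a way that $\|w\|\le|w|$, and we write
$$
Th=\varphi(h)e+g(h),\qquad\text{where }\varphi=e^*\circ T\in S_{X^*}\text{ and }g\in L(X,\R^d).
$$
Given $w,y\in\R^d$, the functional $\Lambda$ vanishes on the operators $v\mapsto e^*(v)w$ and
$v\mapsto\bigl(y\cdot(v-e^*(v)e)\bigr)e$. Applying \eqref{touch} to them, we find $C\ge1$ such that
\begin{equation}
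\label{quad}
\|te+w\|\le t+\frac{C|w|^2}{t},\qquad\|\varphi+y\cdot g\|\le1+C|y|^2
\end{equation}
for all $t>0$ and $w,y\in\R^d$. The second inequality, with $y=g(h)/(2C)$, gives
\begin{equation}
\label{growth}
|g(h)|^2\le4C\bigl(1-\varphi(h)\bigr)\qquad(h\in B_X).
\end{equation}

Fix $0<\delta<1$ and put
$$
\gamma=\frac{\delta}{100\,dC^2},\qquad\theta=\gamma^3,\qquad\eta=\frac12\,\eta(d,\theta/2).
$$
Lemma \ref{flatten}, applied with $\delta$ and $\eta/2$, provides $\psi$ and a number $0<s\le1$, which we take so
small that $s(\|g\|+8)\le\delta$. As in Lindenstrauss' perturbation argument \cite{Lin}, we also add a small
multiple of $\varphi$, and set
$$
f=(1+\delta)\varphi+\psi,\qquad m=\|f\|=1+\delta+\|\psi\| .
$$
Then
\begin{equation}
\label{flat}
\|f+y\cdot g\|\le m+\frac{\eta s^2}{2}\le m+\theta s^2\qquad(|y|\le s).
\end{equation}
For $h\in B_X$ we have $1-\varphi(h)\le m-f(h)$. So by \eqref{growth} there is $x_0\in B_X$ with
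$m-f(x_0)+s|g(x_0)|\le\eta s^2/2$. Now \eqref{hyp} holds, and Lemma \ref{transfer} gives $x_1\in B_X$, $p$, $f_1$
and $g_1$ satisfying \eqref{close} and \eqref{exact}.

Put $m_1=f_1(x_1)$. By \eqref{exact} with $z=0$ we have $m_1=\|f_1\|$. By \eqref{flat},
$\|f+p\cdot g\|\ge2m-\|f-p\cdot g\|\ge m-\theta s^2$, and so
\begin{equation}
\label{m1}
m_1\ge m-2\theta s^2\ge\frac12 .
\end{equation}
For $|y|\le s$, inequalities \eqref{flat}, \eqref{close} and \eqref{m1} give
$$
(y-p)\cdot g(x_1)=(f+y\cdot g)(x_1)-(f+p\cdot g)(x_1)\le4\theta s^2 .
$$
Since $|p|\le\theta s$, it follows that $|g(x_1)|\le5\theta s$. Hence
\begin{equation}
\label{g1x1}
|g_1(x_1)|\le6\theta s .
\end{equation}

We define $g_2\in L(X,\R^d)$ and $S\in L(X,E)$ by
$$
g_2(h)=g_1(h)-\frac{f_1(h)}{m_1}\,g_1(x_1),\qquad Sh=f_1(h)e+g_2(h).
$$
Then $Sx_1=m_1e$ and $\|g_2-g\|\le7\theta s$. Also
$$
\|S-T\|\le2\delta+\theta s\|g\|+\theta s^2+7\theta s\le3\delta .
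$$
It remains to show that $\|Sh\|\le m_1$ for every $h\in B_X$. We may assume that $\varphi(h)\ge0$. Put
$D=1-\varphi(h)\in[0,1]$ and $\rho=(f_1-f)(h)$. By \eqref{close} and \eqref{growth},
\begin{equation}
\label{rho}
|\rho|\le2\theta s\sqrt{CD}+\theta s^2 .
\end{equation}

Assume first that $D\ge\gamma^2s^2$. Then $\theta s\le\gamma\sqrt D$ and $\theta s^2\le\gamma D$. So
$|\rho|\le3C\gamma D$, and the vector $w=(g_2-g)(h)$ satisfies $|w|\le7\gamma\sqrt D$. We claim that
$$
\|\delta\varphi(h)e+w\|\le\delta\varphi(h)+14\gamma D .
$$
If $D>1/2$, this follows from the triangle inequality. If $D\le1/2$, it follows from \eqref{quad}, because
$2C|w|^2/\delta\le98C\gamma^2D/\delta\le\gamma D$. Since
$$
Sh=Th+\bigl(\delta\varphi(h)e+w\bigr)+\bigl(\psi(h)+\rho\bigr)e,
$$
we obtain, by \eqref{m1},
\begin{align*}
\|Sh\|&\le1+\delta(1-D)+14\gamma D+\|\psi\|+3C\gamma D\\
&\le m-(\delta-17C\gamma)D\le m-2\gamma D\le m-2\theta s^2\le m_1 .
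\end{align*}

Assume now that $D<\gamma^2s^2$. Then $f(h)\ge1-2D$, and $|\rho|\le2\theta$ by \eqref{rho}. So $f_1(h)\ge1/2$. Put
$b=m_1-f_1(h)\ge0$ and $w=g_1(h-x_1)$. By \eqref{growth}, \eqref{close} and \eqref{g1x1},
$$
|w|\le2\sqrt C\,\gamma s+7\theta s\le3C\gamma s .
$$
Thus $z=8Cw$ satisfies $|z|\le s/(4d)$, and \eqref{exact} gives $8C|w|^2\le b+64C^2\theta|w|^2$. Hence
$4C|w|^2\le b$. Since
$$
Sh=f_1(h)e+w+\frac b{m_1}\,g_1(x_1),
$$
it follows from \eqref{quad}, \eqref{m1} and \eqref{g1x1} that
$$
\|Sh\|\le f_1(h)+2C|w|^2+12\theta b\le m_1-b+\frac b2+12\theta b\le m_1 .
$$
So $S$ attains its norm at $x_1$. As $\delta$ was arbitrary, the proof is complete.
\end{proof}

\begin{corollary}
\label{cor-real}
A closed subspace $X$ of the real space $c_0$ has property $A^k$ if and only if $X^*$ has the approximation
property. In particular, $X$ has property $A^k$ whenever it has the metric approximation property.
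\end{corollary}

\begin{proof}
Necessity is \cite[Proposition 3]{Ma1}. If $X^*$ has the approximation property, then every compact operator on
$X$ is a limit of finite-rank operators \cite[Theorem 1.e.5]{LT}, and Theorem \ref{real} applies.

That the metric approximation property passes from $X$ to $X^*$ is known (see Godefroy and Saphar \cite{GS}). We
include the short argument. Let $R_n$ be finite-rank operators on $X$, of norm at most one, that converge
pointwise to the identity. Let $\varphi\in X^*$, and let $\lambda_n\in\ell_1$ be norm preserving extensions of
$R_n^*\varphi$. If a subsequence of $(\lambda_n)$ converges weak$^*$ to $\lambda$, then $\lambda$ extends
$\varphi$, so $\|\lambda\|_1\ge\|\varphi\|\ge\|\lambda_n\|_1$. Hence this subsequence converges in the norm of
$\ell_1$. It follows that $R_n^*\varphi\to\varphi$ in norm.
\end{proof}

From now on all spaces are {\bf complex}. Suppose that an operator from a subspace of $c_0$ into a strictly convex
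space attains its norm at $x$. Then it vanishes on every vector that is zero on $\{k:|x(k)|=1\}$. This
observation is due to Lindenstrauss \cite{Lin}, and to Mart\'{\i}n \cite{Ma1} for subspaces. The next proof adds
to it a second order estimate in the remaining coordinates.

For $\kappa>0$ we denote by $Y_\kappa$ the space $\C^2$ with the norm
$$
\|(a,b)\|=|a|+\bigl(\kappa^2|a|^2+|b|^2\bigr)^{1/2}.
$$

\begin{proposition}
\label{obstruction}
Let $X$ be a closed subspace of the complex space $c_0$ on which the coordinate functionals are linearly
independent. Assume that $\varphi\in S_{X^*}$ and $g\in X^*$ satisfy
\begin{equation}
\label{vertex}
|\varphi(h)|+2|g(h)|\le\|h\|\qquad(h\in X).
\end{equation}
If $\kappa>0$ and $4\kappa(1+\kappa)<\|g\|^2$, then the operator $T=(\varphi,g)\in L(X,Y_\kappa)$ is not a limit
of norm attaining operators.
\end{proposition}

\begin{proof}
Let $S=(\varphi',g')\in L(X,Y_\kappa)$ attain its norm $M>0$ at $x\in S_X$. We rotate $x$ so that
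$\varphi'(x)\ge0$. Consider $U=(\kappa\varphi',g')$ as an operator into the Hilbert space $\C^2$, so that
$\|Sh\|=|\varphi'(h)|+\|Uh\|$. Put $r=\|Ux\|>0$ and $e=Ux/r$, and let $P$ be the orthogonal projection onto
$e^\perp$. We claim that
\begin{equation}
\label{claim}
\|PU\|\le2\sqrt{rM}.
\end{equation}

The set $F=\{k:|x(k)|=1\}$ is finite, and $\sup_{k\notin F}|x(k)|<1$. The functional
$\ell(h)=\varphi'(h)+\langle Uh,e\rangle$ satisfies $\|\ell\|\le M=\ell(x)$. By taking a norm preserving extension
to $c_0$, we find numbers $\lambda_k\ge0$ with sum $M$ such that
$$
\ell(h)=\sum_{k\in F}\lambda_k\,\overline{x(k)}\,h(k)\qquad(h\in X).
$$
For $h\in B_X$ we have $\|Uh\|-\rea\langle Uh,e\rangle\le M-\rea\ell(h)$. Therefore
\begin{equation}
\label{second}
\|PUh\|^2\le\|Uh\|^2-\bigl(\rea\langle Uh,e\rangle\bigr)^2\le2\|Uh\|\bigl(M-\rea\ell(h)\bigr).
\end{equation}

By linear independence there are vectors $u_k\in X$ with $u_k(j)=\delta_{kj}$ for $j,k\in F$. Let $W$ be the set
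of those $w\in X$ such that $w(k)=i\theta_kx(k)$, with $\theta_k\in[-1,1]$, for every $k\in F$. For $w\in W$ and
$t\in\R$ put
$$
h_t=x+tw+\sum_{k\in F}\bigl(e^{it\theta_k}-1-it\theta_k\bigr)x(k)u_k .
$$
Then $h_t(k)=e^{it\theta_k}x(k)$ for $k\in F$, so $h_t\in B_X$ when $t$ is small. Moreover
$PUh_t=tPUw+O(t^2)$ and
$$
M-\rea\ell(h_t)=\sum_{k\in F}\lambda_k(1-\cos t\theta_k)\le\frac{Mt^2}2 .
$$
We apply \eqref{second} to $h_t$, divide by $t^2$ and let $t\to0$. This gives $\|PUw\|^2\le rM$ for all $w\in W$.
Every $h\in B_X$ can be written as $w_1+iw_2$ with $w_1,w_2\in W$, by taking
$$
w_1=\sum_{k\in F}i\,\ima\bigl(\overline{x(k)}h(k)\bigr)\,x(k)u_k,\qquad w_2=-i(h-w_1).
$$
So \eqref{claim} holds.

By \eqref{vertex}, for $h\in B_X$ we have
\begin{equation}
\label{normT}
(1+\kappa)|\varphi(h)|\le\|Th\|\le(1+\kappa)|\varphi(h)|+|g(h)|\le1+\kappa-|g(h)| .
\end{equation}
In particular $\|T\|=1+\kappa$. Suppose that norm attaining operators $S_n$ converge to $T$, and let
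$M_n,x_n,U_n,r_n,e_n,P_n$ be the objects associated with $S_n$ above. Both $M_n$ and $\|Tx_n\|$ tend to
$1+\kappa$. So \eqref{normT} gives $g(x_n)\to0$ and $|\varphi(x_n)|\to1$. By the way $x_n$ was rotated,
$U_nx_n\to(\kappa,0)$. Hence $r_n\to\kappa$, $e_n\to(1,0)$, and $P_nU_n\to(0,g)$ in norm. Now \eqref{claim} yields
$\|g\|^2\le4\kappa(1+\kappa)$, a contradiction.
\end{proof}

\begin{theorem}
\label{complex}
Let $f\in\ell_1$, $f\ne0$, and let $X=\{h\in c_0:\sum_kf(k)h(k)=0\}$ be the corresponding hyperplane of the
complex space $c_0$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $X$ has property $A^k$.
\item[(ii)] The norm attaining operators are dense in $L(X,Y)$ for every two-dimensional space $Y$.
\item[(iii)] Either $f$ is finitely supported or $\|f\|_1\le2\|f\|_\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii).

Assume (iii), and let $\pi_n$ be the projection of $c_0$ onto the first $n$ coordinates. If $f$ is finitely
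supported, then $\pi_n(X)\subset X$ for large $n$, and we can argue as Johnson and Wolfe \cite{JW}. The adjoints
of $\pi_n|_X$ converge pointwise to the identity of $X^*$, so $T\pi_n|_X\to T$ for every compact operator $T$ on
$X$. Each $T\pi_n|_X$ attains its norm, because $\pi_n(B_X)$ is the unit ball of the finite-dimensional space
$\pi_n(X)$. The same argument applies to $c_0$ itself. If $\|f\|_1\le2|f(j)|$ for some $j$, then deleting the
$j$-th coordinate is an isometry from $X$ onto $c_0$. So (i) holds in both cases.

Finally, assume that (iii) fails. We normalize $\|f\|_1=1$. Then $f$ has infinite support and $|f(k)|<1/2$ for all
$k$. The annihilator of $X$ is $\C f$, so the coordinate functionals are linearly independent on $X$.

We split $\N$ into three sets $I_1,I_2,I_3$ such that the numbers $a_i=\sum_{k\in I_i}|f(k)|$ are all less than
$1/2$. To do so, let $j$ be the largest integer with $\sum_{k<j}|f(k)|<1/2$, and take $I_1=\{k<j\}$, $I_2=\{j\}$
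and $I_3=\{k>j\}$. Then $a_1,a_2<1/2$ and $a_3\le1/2$. If $a_3=1/2$, we move from $I_3$ to $I_1$ an index $k$ with
$0<|f(k)|<1/2-a_1$.

Now $a_1,a_2,a_3$ are the side lengths of a nondegenerate triangle. So there are complex numbers
$\omega_1,\omega_2,\omega_3$ of modulus one with $\sum_ia_i\omega_i=0$ and $\omega_1\ne\pm\omega_2$. After applying
a diagonal isometry of $c_0$, we may assume that $f(k)=\omega_i|f(k)|$ for $k\in I_i$. Then $\sum_kf(k)=0$, and
$\overline f$ is not a multiple of $f$. For $h\in X$ define
$$
\varphi(h)=\sum_k|f(k)|\,h(k),\qquad g(h)=\frac14\sum_k\overline{f(k)}\,h(k).
$$
Then $g\ne0$. The distance from $\chi_{\{1,\dots,n\}}$ to $X$ equals $|\sum_{k\le n}f(k)|$, which tends to $0$. So
$\|\varphi\|=1$. If $|\zeta|=1$ and $h\in X$, then adding $\frac12\overline\zeta\sum_kf(k)h(k)=0$ gives
$$
\varphi(h)+2\zeta g(h)=\sum_k\Bigl(|f(k)|+\rea\bigl(\overline\zeta f(k)\bigr)\Bigr)h(k).
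$$
The coefficients on the right are nonnegative and their sum is $1$. Hence \eqref{vertex} holds. By Proposition
\ref{obstruction}, condition (ii) fails for $Y=Y_\kappa$ when $\kappa$ is small.
\end{proof}

\begin{corollary}
The subspace $X=\{h\in c_0:\sum_{k=1}^\infty(2/3)^kh(k)=0\}$ of the complex space $c_0$ has the metric
approximation property and fails property $A^k$.
\end{corollary}

\begin{proof}
For $f(k)=(2/3)^k$ we have $\|f\|_1=2>2\|f\|_\infty$, so $X$ fails property $A^k$ by Theorem \ref{complex}. Choose
$u\in c_0$ with $f(u)=1$, and put $R_nh=\pi_nh-f(\pi_nh)u$ for $h\in X$. These are finite-rank operators from $X$
into $X$. Since $|f(\pi_nh)|\le\|h\|\sum_{k>n}|f(k)|$ for $h\in X$, they converge pointwise to the identity and
$\|R_n\|\to1$.
\end{proof}

\bigskip

{\bf Open problem:} We do not know whether Theorem \ref{real} remains true for closed subspaces of the real space
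$c$ of convergent sequences.

\end{document}
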